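\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{TV}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Arbitrary pairs of Gaussian correlated Wishart matrices]{The high dimensional regime of an arbitrary pair of Gaussian correlated Wishart matrices}
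\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size $n$ at which two $n\times n$ Wishart matrices, built on Gaussian rows with arbitrary covariances, become distinguishable in total variation. The threshold is an explicit function of the two spectra, and it is exact up to a power of its logarithm, with absolute constants. No assumption is made on the spectra, and either matrix may be replaced by a central or non-central limit, such as a Gaussian orthogonal ensemble matrix or a Rosenblatt-Wishart matrix. In particular, this gives the sample complexity of testing any covariance spectrum against any other. We also find, without logarithmic loss, the threshold of the Rosenblatt-Wishart approximation for $d$ increments of a process of roughness $\alpha\in(3/2,2)$. It is $d^{(2\alpha-3)/(2\alpha-2)}$ for fractional Brownian motion. For sub-fractional and bi-fractional Brownian motion it is the same up to $\alpha=1+1/\sqrt2$, and $d^{2-\alpha}$ beyond.
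\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent Let $\Y$ be an $n\times d$ matrix whose rows are independent copies of a centered Gaussian vector with covariance $\Sigma$. The Wishart matrix $\Y\Y^T$ is a basic object of multivariate statistics, and its law depends on $\Sigma$ only through the eigenvalues. For fixed $n$ and large $d$, this law is described by central or non-central limit theorems. When $n$ grows as well, the approximation eventually breaks down, and the problem of the high dimensional regime is to find out when.

For $\Sigma=I$, the Wishart matrix is close in total variation to a Gaussian orthogonal ensemble (GOE) matrix exactly when $n^3\ll d$, as shown in \cite{BDER,JL}; see \cite{BG,CW,RR} for refinements. For a general $\Sigma$, with the diagonal of the Wishart matrix removed, the threshold of the GOE approximation was found in \cite{EM,BBH}. Much less is known when the second matrix is not Gaussian. Nourdin and Zheng \cite{NZ} discovered that long memory in the rows leads to a new limit, the Rosenblatt-Wishart matrix, and Bourguin and Dang \cite{BD} studied this limit for non-stationary rows. Both papers give sufficient conditions for closeness, in Wasserstein distance. The comparison of two Wishart matrices has been studied for particular pairs: finite rank perturbations of the identity in \cite{OMH}, finite rank perturbations of a general covariance within the class of linear spectral tests in \cite{Dob}, and spectra with different moments in \cite{LNW,KV}.

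Our goal is to treat all pairs at once, non-asymptotically. Let us describe the class of matrices. A \emph{parameter} is a triple $\theta=(\gamma,\sigma,\lambda)$, where $\gamma\in\R$, $\sigma\ge0$, and $\lambda=(\lambda_i)$ is a square summable real sequence whose terms we call eigenvalues. We set
\[
\W_n(\theta)=\gamma I+\sigma\mathcal Z_n+\sum_i\lambda_i\,(g_ig_i^T-I).
\]
Here $\mathcal Z_n$ is a GOE matrix with variance $1$ off the diagonal and $2$ on it, the $g_i$ are standard Gaussian vectors in $\R^n$, and all are independent. We call $\theta$ \emph{ordinary} if $\sigma=0$, $\lambda$ is finite and $\gamma=\sum\lambda_i$. The matrix $\Y\Y^T$ corresponds to the ordinary parameter given by the spectrum of $\Sigma$. The class also contains the GOE and the Rosenblatt-Wishart matrices. It is the real counterpart of the family of ergodic invariant ensembles in \cite{OV}.

For $\zeta$ in the upper half-plane $\C^+$, define
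\[
\Lambda_\theta(\zeta)=\frac{\gamma}{\zeta}+\frac{\sigma^2}{2\zeta^2}-\sum_i\Big(\log\Big(1-\frac{\lambda_i}{\zeta}\Big)+\frac{\lambda_i}{\zeta}\Big),\qquad
N_\theta(\zeta)=\frac{\sigma^2}{|\zeta|^2}+\sum_i\frac{\lambda_i^2}{|\zeta-\lambda_i|^2}.
\]
Given two distinct parameters $\theta=(\gamma,\sigma,\lambda)$ and $\theta'=(\gamma',\sigma',\mu)$ (the order of the eigenvalues and the zero eigenvalues are disregarded), we write
\[
F=\Lambda_{\theta'}-\Lambda_\theta,\qquad N=N_\theta+N_{\theta'}.
\]

\begin{definition}\label{def}
The \emph{critical size} $n_*=n_*(\theta,\theta')$ is the smallest integer $m\geq1$ for which there exist at most $m$ disjoint intervals $(x_j-y_j,x_j+y_j)$ such that
\[
N(x_j+\ii y_j)\le m\quad\text{for all }j,\qquad\text{and}\qquad\sum_j\big(\im F(x_j+\ii y_j)\big)^2\ge1.
\]
\end{definition}

For two ordinary parameters with $d$ eigenvalues each,
\[
\im F(x+\ii y)=\sum_{i=1}^d\Big(\arctan\frac{\lambda_i-x}{y}-\arctan\frac{\mu_i-x}{y}\Big).
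\]
Up to a factor $\pi$, this is the difference of the two eigenvalue counting functions at $x$, smoothed at scale $y$. One should think of $N(x+\ii y)$ as the number of rows needed to see the spectrum at that place and scale. Our main result says that these smoothed counts decide the problem.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all distinct parameters $\theta,\theta'$ and all $n\ge1$,
\[
1-C\,\frac{n_*}{n}\ \le\ \dtv\big(\W_n(\theta),\W_n(\theta')\big)\ \le\ C(\ln 2n_*)^8\sqrt{\frac{n}{n_*}}.
\]
\end{theorem}

\begin{remark}
The bounds do not involve $d$, the condition number or the spacing of the eigenvalues, except through $n_*$. We do not know whether the logarithm can be removed.
\end{remark}

\begin{example}
Let $\theta=(0,0,(1,\dots,1))$ with $d$ eigenvalues, and let $\theta'=(0,\sqrt d,0)$. For large $|\zeta|$ we have $N\approx 2d/|\zeta|^2$ and $F\approx -d/(3\zeta^3)$, which leads to the threshold $d^{1/3}$ of \cite{BDER,JL}. A single interval suffices here. For the ordinary parameters $\lambda_j=2^{-j}$ and $\mu_j=(1+(-1)^j\eps)2^{-j}$, $j\le d$, with $d\geq 1/\eps$, a single interval requires $m$ of order $\eps^{-2}$. Using one interval around each of the first $1/\eps$ eigenvalues gives $n_*\le C/\eps$.
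\end{example}

Theorem \ref{main} has a direct statistical reading. Suppose that we observe $n$ independent $N(0,\Sigma)$ vectors in $\R^d$, and that the eigenvectors of $\Sigma$ are unknown. The law of the Gram matrix does not depend on the eigenvectors, and the Gram matrix is sufficient when they are Haar distributed. The minimax sum of the two errors in testing one spectrum against another is therefore $1-\dtv$.

\begin{corollary}
For any two distinct spectra $\lambda,\mu\in[0,\infty)^d$, the number of samples needed to test one against the other, with errors summing to at most $1/2$, lies between $n_*/(C(\ln 2n_*)^{16})$ and $Cn_*$.
\end{corollary}

We now turn to the non-central regime of \cite{NZ,BD}. Let $X$ be a fractional, sub-fractional or bi-fractional Brownian motion, with respective covariances
\begin{gather*}
\tfrac12\big(s^\alpha+t^\alpha-|t-s|^\alpha\big),\qquad
s^\alpha+t^\alpha-\tfrac12\big((s+t)^\alpha+|t-s|^\alpha\big),\\
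\tfrac12\big((s^{2H}+t^{2H})^K-|t-s|^{\alpha}\big).
\end{gather*}
In the last case $H,K\in(0,1)$ and $\alpha=2HK$; the multiplicative constant plays no role. Assume that $3/2<\alpha<2$. Let the rows of $\Y$ be independent copies of $\big((X_{k+1}-X_k)/\|X_{k+1}-X_k\|_{L^2}\big)_{0\le k<d}$, and put
\[
\widehat\W_{n,d}=d^{1-\alpha}\big(\Y\Y^T-dI\big).
\]
Its limit in law as $d\to\infty$ is the Rosenblatt-Wishart matrix $\mathcal R_n=\W_n(0,0,\lambda)$, where $\lambda$ is the spectrum of the kernel $\partial_s\partial_t\E[X_sX_t]$ on $L^2[0,1]$. For this pair we obtain the threshold with no logarithmic loss.

\begin{theorem}\label{ros}
Let $e=\frac{2\alpha-3}{2\alpha-2}$ for fractional Brownian motion, and $e=\min\big(\frac{2\alpha-3}{2\alpha-2},\,2-\alpha\big)$ for the other two processes. There is a constant $C$, depending only on $X$, such that for all $n\ge1$ and $d\ge C$,
\[
1-C\,\frac{d^{e}}{n}\ \le\ \dtv\big(\widehat\W_{n,d},\mathcal R_n\big)\ \le\ C\,\frac{n}{d^{e}}.
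\]
\end{theorem}

\begin{remark}
The Wasserstein bounds of \cite{NZ,BD} require $n\ll d^{(2\alpha-3)/2}$. For fractional Brownian motion, the approximation in total variation thus holds on a polynomially larger range. Non-stationarity changes the threshold exactly when $\alpha>1+1/\sqrt2$, because normalizing the increments perturbs the spectrum by a relative amount $d^{\alpha-2}$. For $\alpha>7/4$ this perturbation exceeds the rate stated in \cite[Theorem 3]{BD}, which does not appear to account for it. We do not use that result.
\end{remark}

The test behind the lower bound in Theorem \ref{main} is linear in the characteristic polynomial of the matrix. It relies on the multi-affine structure familiar from \cite{MSS}. For the upper bound, we cut the two spectra into windows in which their moments nearly agree, and compare the windows separately. Local moment matching was used for unlabeled discrete distributions in \cite{HJW}. Inside a window, we move one spectrum to the other along a path that keeps the moments under control, using ideas of Arnold, Givental and Kostov on Vandermonde mappings \cite{Arn,Giv,Kos}. We bound the Fisher information along this path by combining Newton interpolation with cycle statistics, which are relatives of those in \cite{LNW,KV}.

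Section \ref{prelim} collects notation and basic facts. Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{ros} in Section \ref{secros}. The lemmas on which both proofs rest are stated and proved in Section \ref{seclem}. The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in Section \ref{secros}, where they may depend on $X$.

\section{Preliminaries}\label{prelim}

\subsection{The functions $F$ and $N$}
Let $V_\theta=\sigma^2\delta_0+\sum_i\lambda_i^2\delta_{\lambda_i}$ and $V=V_\theta+V_{\theta'}$. Then $N(\zeta)=\int|\zeta-t|^{-2}V(dt)$. Hence $N$ decreases along upward vertical rays, and
\begin{equation}\label{harnack}
N(\zeta')\le\Big(1+\frac{|\zeta-\zeta'|}{\im\zeta'}\Big)^2N(\zeta).
\end{equation}
Differentiating $\Lambda_\theta$ gives
\begin{equation}\label{deriv}
-\zeta^2\Lambda_\theta'(\zeta)=\gamma+\int\frac{V_\theta(dt)}{\zeta-t},\qquad\text{so that}\qquad\big|(\zeta^2F')'\big|\le N.
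\end{equation}
If $|\im F|\le\eps$ on a disc of radius $y$, then $|F'|\le C\eps/y$ at its center, by the gradient estimate for harmonic functions.

At a real point $x\ne0$ that is not an eigenvalue, $\im F(x)\in\pi\mathbb Z$. The function $F'$ is meromorphic on $\C\setminus\{0\}$ and real on the real axis. Each $\lambda_i$ contributes a residue $1$ and each $\mu_i$ a residue $-1$. Thus, if $A<B$ are not eigenvalues, $0\notin[A,B]$, and $p$ is entire and real on $\R$,
\begin{equation}\label{residue}
\sum_{\mu_i\in(A,B)}p(\mu_i)-\sum_{\lambda_i\in(A,B)}p(\lambda_i)=\frac1\pi\im\int_A^Bp\,F'\,d\zeta,
\end{equation}
where the path runs through $\C^+$. If $A<0<B$, the \emph{inner part} of $\theta$ in $(A,B)$ is the parameter of $\W_n(\theta)-\sum_{\lambda_i\notin(A,B)}\lambda_ig_ig_i^T$. Its power sums $p_l$ are defined by the expansion $\Lambda=\sum_{l\ge1}p_l/(l\zeta^l)$ at infinity. In this case \eqref{residue} holds for $p(\zeta)=\zeta^l$, $l\ge1$, with the difference of the $l$-th power sums of the inner parts on the left.

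Every parameter is a limit of ordinary ones, in the sense that $\Lambda_\theta$ and $N_\theta$ converge locally uniformly on $\C^+$ and $\W_n(\theta)$ converges in law. To see this, truncate $\lambda$, add $q$ copies of each of $\pm\sigma/\sqrt{2q}$, and adjust the trace with many equal small eigenvalues.

\subsection{Distances between random matrices}
For $T$ equal to $\ii$ times a real symmetric matrix, the Fourier transform of $\W=\W_n(\theta)$ is
\[
\widehat P_\theta(T)=\E\,e^{\tr(T\W)/2}=\exp\big(\tfrac12\tr\Lambda_\theta(T^{-1})\big),
\]
extended by continuity to singular $T$. We say that a random variable or matrix $Y$ \emph{represents} a function $\varphi(T)$ if $\E[Ye^{\tr(T\W)/2}]=\varphi(T)\widehat P_\theta(T)$ for all $T$. Write $\xi_i=g_ig_i^T-I$. A Gaussian integration shows that
\begin{equation}\label{rep}
g_ig_i^T\text{ represents }(I-\lambda_iT)^{-1},\qquad\xi_i\text{ represents }\lambda_iT(I-\lambda_iT)^{-1}.
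\end{equation}
A product of matrices depending on disjoint sets of vectors $g_i$ represents the product of the corresponding functions. Two variables that represent the same function have the same conditional expectation given $\W$.

For scalar $\varphi$, let $\|\varphi\|_\theta$ be the total variation norm of the signed measure with transform $\varphi\widehat P_\theta$. Then $\|\varphi\|_\theta\le\E|Y|$ whenever $Y$ represents $\varphi$. If $\varphi_t=\partial_t\log\widehat P_{\theta(t)}$ along a path of parameters, then
\begin{equation}\label{path}
\dtv\big(\W_n(\theta(0)),\W_n(\theta(1))\big)\le\int_0^1\|\varphi_t\|_{\theta(t)}\,dt.
\end{equation}

Say that a random matrix $Y$ has \emph{size} $\kappa$ if $\E(\tr YE)^2\le\kappa\|E\|_{\HS}^2$ for every real matrix $E$. The matrix $\xi_i$ has size $2$, and $g_ig_i^T$ has size $n+2$. The second moment of a multilinear form in independent matrices is at most the product of their sizes times the sum of the squares of its coefficients. In particular,
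\begin{equation}\label{trace}
\E(\tr Y_1\cdots Y_l)^2\le n^l\kappa_1\cdots\kappa_l.
\end{equation}

Finally, $\dtv$ is lower semicontinuous under convergence in law, and it is bounded by the Hellinger distance $d_H=\|\sqrt p-\sqrt q\|_{L^2}$. The square $d_H^2$ is subadditive over sums of independent matrices.

\section{Proof of the main comparison result}\label{secmain}

\subsection{Proof of the lower bound in Theorem \ref{main}}\label{lower}
We prove slightly more, for use in Section \ref{secros}. Let $m\ge1$. We show that $\dtv\ge1-Cm/n$ if either $m=n_*$ or
\begin{equation}\label{onepoint}
N(\zeta_0)\le m\quad\text{and}\quad|F(\zeta_0)|\ge1\qquad\text{for some }\zeta_0\in\C^+.
\end{equation}
We may assume that $n/m$ is large.

\step{Step 1: An estimator of $e^{-F}$.}
Suppose that $N(\zeta)\le m$ and that $|F|\le1$ on the vertical ray above $\zeta$. Put $\zeta_1=\zeta+\ii|\zeta|$. By \eqref{deriv}, $w^2F'(w)$ varies by at most $m|\zeta|$ on $[\zeta,\zeta_1]$. Hence
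\[
\big|F(\zeta_1)-F(\zeta)-\zeta^2F'(\zeta)(\zeta^{-1}-\zeta_1^{-1})\big|\le m,
\]
which gives $|\zeta F'(\zeta)|\le6m$. Lemma \ref{estimator} with $u=-\zeta\Lambda_\theta'(\zeta)$ therefore applies under both $\theta$ and $\theta'$. The statistic $Y(\zeta)=e^{\Lambda_\theta(\zeta)}S(\zeta,u)$ equals $1+U(\zeta)$ under $\theta$ and $e^{-F(\zeta)}(1+U'(\zeta))$ under $\theta'$, where $U$ and $U'$ satisfy the bounds of that lemma.

\step{Step 2: The test.}
Suppose that \eqref{onepoint} holds. Since $F$ tends to $0$ along the ray above $\zeta_0$, there is a highest point $\zeta$ of this ray with $|F(\zeta)|=1$. Step 1 applies at $\zeta$, and $|e^{-F(\zeta)}-1|\ge c$. Chebyshev's inequality for $Y(\zeta)$ gives the claim.

Otherwise, $m=n_*$ and Step 1 applies at all the points $\zeta_j=x_j+\ii y_j$ of Definition \ref{def}. Put $a_j=\im e^{-F(\zeta_j)}$. Since $|F(\zeta_j)|\le1$, we have $|a_j|\ge c|\im F(\zeta_j)|$, and so $A=\sum a_j^2\ge c$. Let $Y=\sum_ja_j\im Y(\zeta_j)$. Under $\theta$, Lemma \ref{estimator} gives $\E Y^2\le CAm/n$. Under $\theta'$,
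\[
Y-A=\sum_ja_j\re\big(e^{-F(\zeta_j)}\big)\im U'(\zeta_j)+\sum_ja_j^2\re U'(\zeta_j),
\]
so that $\E(Y-A)^2\le C(A+A^2)m/n$. The event $\{Y>A/2\}$ gives the claim. \qed

\subsection{Proof of the upper bound in Theorem \ref{main}}\label{upper}
Set
\[
m=n_*-1,\qquad L=\ln m,\qquad r=m/L^{12},\qquad k=\lceil10L\rceil.
\]
We may assume that $m$ is large and that $L^2\sqrt{n/r}=L^8\sqrt{n/m}$ is small. Call $\zeta=x+\ii y\in\C^+$ \emph{resolved} if $N(\zeta)\le m$, and call $(x-y,x+y)$ its \emph{shadow}. By the definition of $n_*$,
\begin{equation}\label{hyp}
\sum_j(\im F(\zeta_j))^2<1
\end{equation}
for every family of at most $m$ resolved points with disjoint shadows. In this proof, ``eigenvalue'' refers to both parameters.

Multiplying both matrices by a positive constant changes neither $n_*$ nor $\dtv$. If $N(\ii y)>r$ for some $y$, we scale so that $N(\ii)=r$, and call this \emph{Case 1}. In the remaining \emph{Case 2}, $\sigma=\sigma'=0$ and there are at most $r$ non-zero eigenvalues. We scale so that they all exceed $10$ in modulus. The upper half of the unit disc is then resolved, and \eqref{hyp} forces the coefficient of $1/\zeta$ in $F$ to vanish. Thus $\gamma-\sum\lambda_i=\gamma'-\sum\mu_i$ in Case 2. In both cases $N(\ii)\le r$, so at most $2r$ eigenvalues have modulus at least $1$.

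\step{Step 1: Choice of centers.}
Fix a small absolute constant $\delta>0$. For each eigenvalue $x$ with $|x|>10$, let $\rho(x)$ be the largest $\rho\le\delta|x|$ such that
\begin{equation}\label{heavy}
V([x-\rho,x+\rho])\ge r\rho^2.
\end{equation}
Then $\rho(x)\ge|x|/\sqrt r$. We have $V([x-t,x+t])\le Crt^2$ for $\rho(x)<t\le|x|/2$. This follows from maximality if $t\le\delta|x|$, and from the count of eigenvalues otherwise. Moreover, the region $|t-x|\ge|x|/2$ contributes at most $CN(\ii)$ to $N(x+\ii\rho(x))$. Summing over $O(L)$ dyadic scales, we get
\begin{equation}\label{cost}
N(x+\ii\rho(x))\le CrL.
\end{equation}

In Case 1, select $0$ as a first center, with $\rho(0)=1$. It also satisfies \eqref{cost}. Then go through the eigenvalues with $|x|>10$ by decreasing $\rho(x)$, and select $x$ unless it lies within $10\rho(x')$ of an earlier center $x'$. Label the centers $x_j$ in increasing order, with $x_0=0$ in Case 1, and put $\rho_j=\rho(x_j)$. Distinct centers satisfy $|x_i-x_j|>10\max(\rho_i,\rho_j)$. Every non-zero eigenvalue lies within $10\rho_j$ of some $x_j$, and no other center lies between it and $x_j$.

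\step{Step 2: Zones and windows.}
Consider two consecutive centers. If $x_{j+1}-x_j>12(\rho_j+\rho_{j+1})$, give $x_j$ the right zone $x_j+[11,12]\rho_j$, and give $x_{j+1}$ the left zone $x_{j+1}-[11,12]\rho_{j+1}$. There is no non-zero eigenvalue in or between these zones. Use the same rule on the outer sides of the two extreme centers. Otherwise, give the two centers one common zone. If $\rho_{j+1}\le\rho_j$, this is $x_{j+1}-[2,3]\rho_{j+1}$, and in the other case it is $x_j+[2,3]\rho_j$.

For an interval $Z$, put $s_Z=|Z|/L^5$ and
\[
\eps_Z=m^{-10}+\sup\{|\im F(x+\ii y)|:\ x\in Z,\ s_Z/2\le y\le3s_Z/2\}.
\]
In each zone, take a large fixed number of well separated interior subintervals, of length comparable to that of the zone, whose endpoints are not eigenvalues. By \eqref{harnack} and \eqref{cost}, $N\le CrL^{11}\le m$ on the corresponding rectangles. By \eqref{hyp}, one of the subintervals has $\eps_Z$ smaller than a prescribed absolute constant. We replace the zone by this subinterval. Applying \eqref{hyp} to all zones together gives $\sum_Z\eps_Z^2\le C$.

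The \emph{window} $J_j$ is the convex hull of the two zones of $x_j$. It is contained in $[x_j-w_j,x_j+w_j]$, where $w_j=24\rho_j$. The interval $[x_j-\rho_j,x_j+\rho_j]$ lies between its zones, and these have length between $c\rho_j/\sqrt r$ and $\rho_j$. The windows cover all non-zero eigenvalues, and windows of the same parity are disjoint.

\step{Step 3: An intermediate spectrum.}
We build a parameter that agrees with $\theta'$ between the zones of each even window, and with $\theta$ between the zones of each odd window. In Case 1 it has the inner part of $\theta'$ between the zones of $J_0$. In each zone we use the configuration $\nu$ of Lemma \ref{cut}. The lemma is applied as stated when the zone is a left zone of an even window or a right zone of an odd one, and with $\theta,\theta'$ exchanged otherwise. We can now pass from $\theta$ to $\theta'$ in two rounds, modifying first the even windows and then the odd ones.

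Let $Z,Z'$ be the zones of $J_j$, and let $\omega,\omega'$ be the points above them given by Lemma \ref{cut}. For $p(\zeta)=((\zeta-x_j)/w_j)^l$, let $\delta_{j,l}$ be the change of $\sum p(\text{eigenvalues in }J_j)$ when $J_j$ is modified. For the window containing $0$, this is understood as a change of power sums, with $l\geq 1$. By Lemma \ref{cut} and \eqref{residue}, for $l\le k$,
\begin{equation}\label{moment}
\delta_{j,l}=\frac1\pi\im\int_\omega^{\omega'}p\,F'\,d\zeta+O\big(2^l(\eps_Z+\eps_{Z'})\big).
\end{equation}
For $x_j\ne0$ and $l=0$, the right side is $O(\eps_Z+\eps_{Z'})$ and the left side is an integer. So the modification preserves the number $R_j\le2r$ of eigenvalues in $J_j$.

We integrate in \eqref{moment} along the broken line that rises from $\omega$ with slope $1/10$ and descends to $\omega'$ with slope $-1/10$. Around each point $\zeta$ of this line, take the disc of radius $\im\zeta/2$. Let $\eps_j$ be the supremum of $|\im F|$ over these discs. By \eqref{harnack}, their points satisfy $N\le C\max(N(\omega),N(\omega'))\le m$, and their shadows lie in $J_j$. Applying \eqref{hyp} to each parity gives $\sum_j\eps_j^2\le2$. On the line, $|F'|\le C\eps_j/\im\zeta$ and $\int|d\zeta|/\im\zeta\le CL$. Therefore
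\begin{equation}\label{eta}
|\delta_{j,l}|\le\eta_j2^l,\qquad\text{where}\quad\eta_j=CL(\eps_j+\eps_Z+\eps_{Z'})+m^{-5},\qquad\sum_j\eta_j^2\le CL^2.
\end{equation}
For $x_j\ne0$, this also holds when $l>k$, since $|\delta_{j,l}|\le2R_j\le m^{-5}2^k$.

\step{Step 4: Comparison of the laws.}
Let $x_j\ne0$. Of the two configurations in $J_j$, one contains all the $\lambda_i$ in $[x_j-\rho_j,x_j+\rho_j]$, and the other contains all the $\mu_i$ in that interval. By \eqref{heavy}, $R_jx_j^2\ge crw_j^2$. Also $w_j\le24\delta|x_j|$. By Lemma \ref{window}, the Hellinger distance between the corresponding ordinary Wishart matrices is at most $C\eta_j\sqrt{n/r}$. Windows of the same parity contribute independent summands. By \eqref{eta}, modifying all such windows of one parity costs at most $CL\sqrt{n/r}$ in total variation. This concludes the proof in Case 2.

In Case 1, we modify $J_0$ before all other windows. A disc of radius $1/2$ around $\ii$ is resolved, so $|F'(\ii)|\le C$. Taking imaginary parts in \eqref{deriv} gives $|N_\theta(\ii)-N_{\theta'}(\ii)|\le C$, and hence $N_\theta(\ii)=r/2+O(1)$. After division by $w_0=24$, Lemma \ref{center} applies, by \eqref{eta}. It bounds the cost of this modification by $CL^2\sqrt{n/r}=CL^8\sqrt{n/m}$. \qed

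\section{Proof of the main non-central result}\label{secros}

\noindent This section proves Theorem \ref{ros}. Put $a=\alpha-1\in(1/2,1)$ and $\tau_1(n)=n^{2a}d^{1-2a}$. Put $\tau_2(n)=0$ for fractional Brownian motion, and $\tau_2(n)=nd^{\alpha-2}$ otherwise.

\step{Step 1: The spectra.}
The kernel $\kappa=\partial_s\partial_t\E[X_sX_t]$ equals $\kappa_0-\kappa_1$, where $\kappa_0=\frac{\alpha(\alpha-1)}2|s-t|^{\alpha-2}$. In the three cases, $\kappa_1$ is respectively
\[
0,\qquad\tfrac{\alpha(\alpha-1)}2(s+t)^{\alpha-2},\qquad2H^2K(1-K)(st)^{2H-1}(s^{2H}+t^{2H})^{K-2}.
\]
Let $\K,\K_0,\K_1$ be the associated operators on $L^2[0,1]$. Writing negative powers as Laplace transforms shows that $\K_1\ge0$. It is of trace class, since $\int_0^1\kappa_1(s,s)ds<\infty$. Moreover $\langle f,\K_0f\rangle=c\int|\xi|^{-a}|\hat f(\xi)|^2d\xi$.

Let $P$ be the projection on the span of the functions $e_k=\sqrt d\,\mathbf 1_{[k/d,(k+1)/d)}$, $0\le k<d$. Define $De_k=D_ke_k$, with $D_k=\|X_{k+1}-X_k\|_{L^2}^{-1}$. By self-similarity, $\widehat\W_{n,d}$ has the law of $\W_n(0,0,\mu)$, where $\mu$ is the spectrum of $DP\K PD$. Let $\mu^\circ$ be the spectrum of $P\K P$. All spectra are listed in decreasing order and padded with zeros. We claim that
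\begin{equation}\label{spec}
\lambda_j\asymp j^{-a},\qquad0\le\lambda_j-\mu_j^\circ\le Cd^{-a}.
\end{equation}

If $Pf=0$, then $f$ has a primitive that is supported in $[0,1]$ and has norm at most $\|f\|/d$. Since $|\xi|^{-a}\le d^{-a}(1+d^2/\xi^2)$, we get $\langle f,\K f\rangle\le Cd^{-a}\|f\|^2$. Hence $0\le\K-\K^{1/2}P\K^{1/2}\le Cd^{-a}$. This proves the second claim, and also $\lambda_{d+1}\le Cd^{-a}$ for every $d$. Next, a combination of $\sin(\pi lx)$, $l\le j$, has half of its Fourier mass in $|\xi|\le Cj$. So the $j$-th eigenvalue of $\K_0$ is at least $cj^{-a}$. That of $\K_1$ is $O(1/j)$, and Weyl's inequality completes the proof of \eqref{spec}.

\step{Step 2: The effect of the normalization.}
For fractional Brownian motion, $D=I$. In the other cases, $G=\ln D$ has entries $G_k\asymp(k+1)^{\alpha-2}$. Let $\nu_j(t)$ and $u_j(t)$ be the eigenvalues and eigenvectors of $M_t=D^tP\K PD^t$, for $t\in[0,1]$. Then $\nu_j\asymp\mu_j^\circ$, and $\dot\nu_j=2\nu_j\beta_j$ for almost every $t$, where $\beta_j=\langle u_j,Gu_j\rangle\ge cd^{\alpha-2}$. We claim that
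\begin{equation}\label{weyl}
\sum_j\min(1,l^{2a}\nu_j^2)\,\beta_j^q\le Cl\,d^{q(\alpha-2)}\qquad(q=1,2,\quad1\le l\le d).
\end{equation}

First, $\|\kappa(s,\cdot)-\kappa(s',\cdot)\|_{L^2}^2\le C|s-s'|^{2a-1}$. For $\kappa_0$ this is a change of variables. For $\kappa_1$ it follows by integrating $\|\partial_s\kappa_1(s,\cdot)\|_{L^2(0,\infty)}=Cs^{a-3/2}$. Now fix $k$ and a block $B$ of $\lceil d/l\rceil$ consecutive indices containing $k$. Let $f=|B|^{-1}\sum_{k'\in B}(D_k/D_{k'})^te_{k'}$. Then $\|f\|^2\le Cl/d$, and the previous estimate gives $\|M_t(e_k-f)\|^2\le Cl^{1-2a}/d$. Therefore
\[
\sum_j\min(1,l^{2a}\nu_j^2)\langle u_j,e_k\rangle^2\le2\|f\|^2+2l^{2a}\|M_t(e_k-f)\|^2\le Cl/d.
\]
Multiply by $G_k^q$ and sum over $k$. As $\beta_j^q\le\langle u_j,G^qu_j\rangle$ and $q(\alpha-2)>-1$, we obtain \eqref{weyl}.

\step{Step 3: The upper bound.}
We may assume that $n\le d^e$. Put $n'=20n$ and $\rho=n^{-a}$. We go from $\lambda$ to $\mu^\circ$ linearly, and then to $\mu$ along the path of Step 2. On both paths $\nu(t)$ we have $\nu_j\le Cj^{-a}$ for all $j$, and $\nu_j\ge cj^{-a}$ for $j\le n'$. Apply Lemma \ref{score}, after scaling, to each half of the first $n'$ vectors. This gives independent matrices $A_1,A_2$, of size $C/(n\rho^2)$, that represent $T$. By \eqref{rep}, $2\partial_t\log\widehat P_{(0,0,\nu(t))}$ is represented by
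\[
\sum_{j\le n'}\dot\nu_j\Big(\frac{\tr\xi_j}{\nu_j}-\tr A_1\Big)+\sum_{j>n'}\nu_j\dot\nu_j\big(\tr A_1A_2+\tr A_1A_2\xi_j\big).
\]
By \eqref{trace} and the independence of the $\xi_j$, its $L^2$ norm is at most $C$ times
\[
\Big(n\sum_{j\le n'}\frac{\dot\nu_j^2}{\nu_j^2}\Big)^{1/2}+\sum_{j\le n'}\frac{|\dot\nu_j|}{\rho}+\sum_{j>n'}\frac{\nu_j|\dot\nu_j|}{\rho^2}+\Big(n\sum_{j>n'}\frac{\nu_j^2\dot\nu_j^2}{\rho^4}\Big)^{1/2}.
\]
On the first path, $|\dot\nu_j|\le C\min(d^{-a},j^{-a})$. The third term is then $O(\tau_1(n))$, and the others are $O(n(n/d)^a)=O(\tau_1(n))$. On the second path, all four terms are $O(\tau_2(n))$ by \eqref{weyl}. For the second term, use $\sum_{j\le l}\beta_j\le Cld^{\alpha-2}$ for $l\le n'$, and sum by parts. By \eqref{path}, $\dtv\le C(\tau_1(n)+\tau_2(n))\le Cn/d^e$.

\step{Step 4: The lower bound.}
Let $l=\lceil C_0d^e\rceil$, $\rho=l^{-a}$ and $\zeta_0=\ii\rho$. By \eqref{spec}, $N(\zeta_0)\le Cl$. From the definition of $F$,
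\[
\re F(\zeta_0)=-\sum_j\int_{\lambda_j}^{\mu_j}\frac{x\,dx}{x^2+\rho^2},\qquad\im F(\zeta_0)=\sum_j\int_{\lambda_j}^{\mu_j}\frac{x^2\,dx}{\rho(x^2+\rho^2)}.
\]
Split each integral at $\mu_j^\circ$. The parts from $\lambda_j$ to $\mu_j^\circ$ all contribute non-negatively to $\re F$, and those with $j>d$ already contribute $c\tau_1(l)$. Their contribution to $\im F$ is $O(l(l/d)^a)=o(\tau_1(l))$. The parts from $\mu_j^\circ$ to $\mu_j$ contribute $O(\tau_2(l))$ to $\re F$, by \eqref{weyl}. They all contribute non-negatively to $\im F$, and those with $j\le l$ already contribute $c\tau_2(l)$. Thus, for large $d$,
\[
|F(\zeta_0)|\ge\max\big(c\tau_1(l)-C\tau_2(l),\ c\tau_2(l)-o(\tau_1(l))\big)\ge c'\big(\tau_1(l)+\tau_2(l)\big).
\]
This is at least $1$ if $C_0$ is large. So \eqref{onepoint} holds with $m=Cl$, and Subsection \ref{lower} concludes the proof. \qed

\section{Technical Lemmas}\label{seclem}

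\noindent We write $(n)_l=n(n-1)\cdots(n-l+1)$, and recall that $(n)_l\ge(n/\mathrm e)^l$ for $l\le n$.

\subsection{Lemma related to the lower bound}
Let $e_l(\W)$ be the $l$-th elementary symmetric function of the eigenvalues of $\W$. For $\zeta\in\C^+$ and $u\in\C$, consider
\[
Q(z)=\sum_{l=0}^n\frac{e_l(\W)}{(n)_l}\Big(-\frac z\zeta\Big)^l.
\]
Let $S(\zeta,u)$ be the value at $z=1$ of the Taylor polynomial of degree $n$, at the origin, of $e^{u(z-1)}Q(z)$.

\begin{Lemma}\label{estimator}
Let $\W=\W_n(\theta)$, $m\geq1$ and $n\ge Cm$. Let $\zeta_j=x_j+\ii y_j$ be at most $m$ points of $\C^+$ with disjoint shadows and $N_\theta(\zeta_j)\le m$. Suppose that $|u_j+\zeta_j\Lambda_\theta'(\zeta_j)|\le6m$, and put $U(\zeta_j)=e^{\Lambda_\theta(\zeta_j)}S(\zeta_j,u_j)-1$. Then, for all real $a_j$,
\[
\E|U(\zeta_j)|^2\le C\frac mn,\qquad\E\Big(\sum_ja_j\im U(\zeta_j)\Big)^2\le C\frac mn\sum_ja_j^2.
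\]
\end{Lemma}

\begin{proof}
By approximation and Fatou's lemma, we may assume that $\theta$ is ordinary. Let
\[
M(A_1,\dots,A_l)=\frac1{(n)_l}\sum_{\pi\in\mathfrak S_l}\operatorname{sgn}(\pi)\sum_{q_1,\dots,q_l}\prod_{j=1}^l(A_j)_{q_jq_{\pi(j)}},\qquad l\le n.
\]
This form is symmetric and multilinear, and it is unchanged when an argument equal to $I$ is removed. It has $l!(n)_l$ non-zero coefficients, each equal to $\pm1/(n)_l$. The variables $M_J=M(\xi_i:i\in J)$ are therefore orthogonal, with $M_\emptyset=1$ and
\[
\E M_J^2\le2^l\,l!/(n)_l\le\min\big(2^l,\ l!(2\mathrm e/n)^l\big),\qquad l=|J|.
\]

By the Cauchy-Binet formula, $e_l(\W)/(n)_l=\sum_{|J|=l}\big(\prod_{i\in J}\lambda_i\big)M(g_ig_i^T:i\in J)$. Substitute $g_ig_i^T=I+\xi_i$, and put $b_i=b_i(\zeta)=\lambda_i/(\zeta-\lambda_i)$. We find that $e^{\Lambda_\theta(\zeta)}Q(z)$ agrees up to order $n$ with
\[
\widetilde Q(z)=\sum_{|J|\le n}M_J\prod_{i\in J}(-zb_i)\prod_{i\notin J}\big(1-(z-1)b_i\big).
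\]
We have $\sum b_i=-\zeta\Lambda_\theta'(\zeta)$ and $\sum|b_i|^2\le m$. Hence, for $|z|=2$,
\[
\E\big|e^{u(z-1)}\widetilde Q(z)\big|^2\le\big|e^{u(z-1)}\big|^2\prod_i\big(|1-(z-1)b_i|^2+8|b_i|^2\big)\le e^{Cm}.
\]
By Cauchy's estimates, the truncation at degree $n$ changes the value at $z=1$ by at most $2^{-n}e^{Cm}\le e^{-n/2}$ in $L^2$. This error is negligible in both claims. We may thus replace $U(\zeta)$ by $\sum_{1\le|J|\le n}M_J\prod_{i\in J}(-b_i)$. Its second moment is at most $\sum_{l\ge1}(2\mathrm em/n)^l$, which proves the first claim.

In the same way, the second moment in the second claim is at most
\[
\sum_{l\ge1}(2\mathrm e/n)^l\Big\|\sum_ja_j\im\big(b(\zeta_j)^{\otimes l}\big)\Big\|^2.
\]
It suffices to bound the norm of the Gram matrix of the tensors $\im(b(\zeta_j)^{\otimes l})$ by $(Cm)^l$. Its diagonal entries are at most $m^l$.

Take two distinct points $\zeta=x+\ii y$ and $\zeta'=x'+\ii y'$ of the family, so that $|x-x'|\ge y+y'$. With $G(\zeta)=\sum\lambda_i^2/(\zeta-\lambda_i)$, we have $\sum_ib_i(\zeta)b_i(\zeta')=(G(\zeta)-G(\zeta'))/(\zeta'-\zeta)$ and $\im G(\zeta)=-yN_\theta(\zeta)$. For $v,v'\in[-1,1]$, define
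\[
B(v,v')=\frac{\re(G(\zeta)-G(\zeta'))-\ii vyN_\theta(\zeta)+\ii v'y'N_\theta(\zeta')}{x'-x+\ii v'y'-\ii vy}.
\]
The Gram entry equals $-\frac14\sum_{v,v'=\pm1}vv'B(v,v')^l=-\frac14\iint\partial_v\partial_{v'}(B^l)\,dv\,dv'$. By the Cauchy-Schwarz inequality, $|G(\zeta)-G(\zeta')|\le m|\zeta-\zeta'|\le2m|x-x'|$. It follows that $|B|\le3m$, and that derivatives in $v$ and $v'$ gain factors $Cy/|x-x'|$ and $Cy'/|x-x'|$ in this bound. The entry is therefore at most $(Cm)^lyy'/|x-x'|^2$ in modulus. Since the shadows are disjoint, the sum of $yy'/|x-x'|^2$ over $\zeta'$ is at most $Cy\int_{|t|\ge y}t^{-2}dt\le C$. Schur's test concludes the proof.
\end{proof}

\subsection{Lemmas related to the upper bound}
The numbers $m,L,r,k$ are those of Subsection \ref{upper}, and $m$ is large. A \emph{configuration} is a finite multiset of real numbers, identified with its counting measure. The first lemma joins $\lambda$, on the left of a zone, to $\mu$ on its right, at a small cost in moments.

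\begin{Lemma}\label{cut}
Let $Z=(A_0,B_0)$ be an interval at distance at least $|Z|$ from $0$. Suppose that it contains at most $m$ eigenvalues, and that $A_0,B_0$ are not eigenvalues. Let $s=|Z|/L^5$. Suppose that $N\le m$ and $|\im F|\le\eps$ on $Z\times[s/2,3s/2]$, where $m^{-10}\le\eps\le c$. Then there exist $\omega=a+\ii s$, with $[a-3sL,a+3sL]\subset Z$, and a configuration $\nu$ in $Z$, such that
\begin{equation}\label{cuteq}
\int p\,d\nu-\sum_{\lambda_i\in Z}p(\lambda_i)=\frac1\pi\im\int_\omega^{B_0}p\,F'\,d\zeta+O(\eps\|p\|)
\end{equation}
for all real polynomials $p$ of degree at most $k$. Here $\|p\|$ is the supremum of $|p|$ on $Z\times[-s,s]$. If $Z$ contains no eigenvalue, $\nu$ is empty.
\end{Lemma}

\begin{proof}
Divide $Z$ into $\lfloor L^3\rfloor$ equal cells. If some cell contains no $\lambda_i$, or no $\mu_i$, let $a$ be its center. Otherwise, let $a$ be the center of $Z$. Put $I=[a-sL,a+sL]$. Choose $A\in a-[2,3]sL$ and $B\in a+[2,3]sL$ at distance at least $s/m$ from all eigenvalues. We use \eqref{residue} along the path $A,\ A+\ii s,\ B+\ii s,\ B$. On its horizontal side, $|F'|\le C\eps/s$. On its vertical sides $N\le2m^3$, and so $|F'|\le Cm^3/s$ by \eqref{deriv}.

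Let $\chi(\zeta)=\Phi((\zeta-a)/s)$, where $\Phi$ is the entire extension of the standard normal distribution function. For $|y|\le s$,
\[
|\chi(x+\ii y)-\mathbf 1_{x>a}|\le Ce^{-(x-a)^2/(2s^2)}.
\]
Let $\bar\nu$ be the positive measure on $Z$ that equals $\lambda$ to the left of $I$, $(1-\chi)\lambda+\chi\mu$ on $I$, and $\mu$ to the right of $I$. Apply \eqref{residue} to $p\chi$ on $(A,B)$ and to $p$ on $(B,B_0)$. Since $m^3e^{-L^2/2}\le\eps$, we see that $\bar\nu$ satisfies \eqref{cuteq}. It remains to replace $\bar\nu$ by a configuration.

\emph{Case 1: the cell of $a$ misses one of the two spectra.} For $b\in I$, apply \eqref{residue} on $(A,B)$ to $e^{-(\zeta-b)^2/(2s^2)}$. The right side is $O(\eps)$, and all terms on the left have the same sign. So $b$ is not an eigenvalue. Thus $I$ contains no eigenvalue, and $\nu=\bar\nu$ is a configuration.

\emph{Case 2: every cell meets both spectra.} Take $p=1$ in \eqref{cuteq} for $\bar\nu$, and recall that $\im F(B_0)\in\pi\mathbb Z$. The mass of $\bar\nu$ is then an integer plus some $\epsilon=O(\eps)$. Round its distribution function to the nearest integer. This gives a configuration $\nu^0$ that agrees with $\bar\nu$ outside $I$. The expression
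\[
\Theta(p')=\int p\,d\bar\nu-\int p\,d\nu^0-\epsilon\,p(a)
\]
depends only on $q=p'$, and $|\Theta(q)|\le2sL\sup_Z|q|$.

Pick one point $y_i$ of $\nu^0$ in each cell, except for the first two cells, the last two, and those meeting $I$. As long as each $y_i$ stays within one cell length of its starting position, Markov's inequality $\sup_Z|q'|\le2k^2|Z|^{-1}\sup_Z|q|$ gives
\[
\sup_Z|q|\le2\max_i|q(y_i)|\qquad\text{for }\deg q<k.
\]
There is then a unique polynomial $q_y$ of degree less than $k$ such that $\sum_iq_y(y_i)q(y_i)=\Theta(q)$ for all such $q$. It depends smoothly on $y$. Taking $q=q_y$ gives $\max_i|q_y(y_i)|\le4sL$, which is less than a cell length. So the equation $\dot y_i=q_y(y_i)$ can be solved up to time $1$. Along it, $\frac d{dt}\sum_ip(y_i)=\Theta(p')$. The resulting configuration satisfies $\int p\,d\nu=\int p\,d\bar\nu-\epsilon p(a)$, and \eqref{cuteq} follows.
\end{proof}

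Two configurations may be far apart even though their moments are close. The next lemma connects them by a path that is short in terms of moments. Its first two steps adapt to an interval the description of Vandermonde mappings in \cite{Arn,Giv,Kos}. Let $\Delta=\{t\in[-1,1]^R:t_1\le\dots\le t_R\}$ and $p_l(t)=\sum_it_i^l$. The \emph{interior values} of $t$ are its distinct coordinates in $(-1,1)$.

\begin{Lemma}\label{vander}
Any $t^0,t^1\in\Delta$ are joined by a continuous path $t(u)\in\Delta$, $u\in[0,1]$, with the following properties outside a finite set of times. The path is $C^1$, the coordinates equal to $\pm1$ have zero velocity, and
\[
\frac d{du}\,p_l(t(u))=p_l(t^1)-p_l(t^0)
\]
for every $l$ not exceeding the number of interior values of $t(u)$.
\end{Lemma}

\begin{proof}
Let $P_l=(p_1,\dots,p_l)$ and $\mathcal C_l=P_l(\Delta)$. For $0\le l<R$, consider configurations carried by points $1=y_0\ge y_1\ge\dots\ge y_l\ge y_{l+1}=-1$, where $y_1,\dots,y_l$ have multiplicity at least $1$, and $y_0,y_{l+1}$ have multiplicity at least $0$. Let $E_l^+$ (respectively $E_l^-$) be the set of those in which all odd (respectively even) indices have the minimal multiplicity. We call the other indices \emph{free}. The sets $E_l^\pm$ are compact.

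\emph{Step 1: If $t\in E_l^\pm$, $t'\ne t$ and $P_l(t')=P_l(t)$, then $\pm(p_{l+1}(t)-p_{l+1}(t'))>0$.}
Let $h(x)=\#\{t_i>x\}-\#\{t_i'>x\}$ on $(-1,1)$. This function is non-zero and orthogonal to the polynomials of degree less than $l$, so it changes sign at least $l$ times. As $x$ decreases, $h$ increases only at points of $t$. To go from a negative to a positive value, it must pass a point $y_j$ with a free index $j\in\{1,\dots,l\}$.

We claim that $h$ cannot take $l+1$ alternating signs, read from right to left, starting with $\mp$. For $t\in E_l^+$, the passages from negative to positive would use up the indices $2,4,\dots$. If $l$ is odd, there are too few of them. If $l$ is even, the last negative sign would occur to the left of all points of $t$, where $h\ge0$. For $t\in E_l^-$, the first positive sign uses the index $1$, and the later ones use $3,5,\dots$. The same contradictions arise, with the parities of $l$ exchanged.

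Hence $h$ changes sign at exactly $l$ points $s_j$, and its rightmost sign is $\pm$. The conclusion follows from $p_{l+1}(t)-p_{l+1}(t')=(l+1)\int h(x)\prod_j(x-s_j)\,dx$.

\emph{Step 2: Description of $\mathcal C_{l+1}$.}
Call $v\in\mathcal C_l$ regular if every point of $P_l^{-1}(v)$ has at least $l$ interior values. The other values form a null set, and $P_l$ is open on the interior of $\Delta$. So regular values are dense in $\mathcal C_l$.

Let $v$ be regular, and let $t$ maximize $\pm p_{l+1}$ on a connected component of $P_l^{-1}(v)$. Lagrange multipliers give a polynomial $q$, with leading term $\pm x^{l+1}$, whose derivative vanishes at the interior values of $t$. There are therefore exactly $l$ interior values. Together with the endpoints, they are alternately local maxima and local minima of $q$ on $[-1,1]$.

Suppose that $t$ has a multiple point at an interior minimum, or a point at an endpoint that is a minimum. Move two of the points by $\pm\epsilon$ in the first case, and one point inward by $\epsilon^2$ in the second. This increases $\sum q(t_i)$ by a positive multiple of $\epsilon^2$, to leading order, and changes $P_l$ by $O(\epsilon^2)$. By the implicit function theorem, we can restore $P_l$ by moving the $l$ interior clusters by $O(\epsilon^2)$. This changes $\sum q(t_i)$ by $o(\epsilon^2)$, contradicting maximality. Thus $t\in E_l^\pm$.

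By Step 1, regular fibers are therefore connected. By density, compactness and Step 1, the map $P_l:E_l^\pm\to\mathcal C_l$ is a homeomorphism. Let $f_l^\pm$ be the composition of its inverse with $p_{l+1}$. Passing to the limit from regular values, we obtain
\[
\mathcal C_{l+1}=\{(v,z):\ v\in\mathcal C_l,\ f_l^-(v)\le z\le f_l^+(v)\}.
\]

\emph{Step 3: The path.}
Let $v(u)=(1-u)P_R(t^0)+uP_R(t^1)$. Define $z_1(u),\dots,z_R(u)$ successively, taking for $z_{l+1}$ the point of $[f_l^-(z_1,\dots,z_l),f_l^+(z_1,\dots,z_l)]$ nearest to $v_{l+1}$. The map $P_R$ is a homeomorphism from $\Delta$ onto $\mathcal C_R$, and we set $t(u)=P_R^{-1}(z(u))$. This path is continuous and semialgebraic, and it joins $t^0$ to $t^1$. If $l+1$ is the first index with $z_{l+1}\ne v_{l+1}$, then $t(u)\in E_l^+\cup E_l^-$, so $t(u)$ has at most $l$ interior values. Outside a finite set of times, the path is $C^1$, and both this index and the face of $\Delta$ containing $t(u)$ are locally constant. The lemma follows.
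\end{proof}

\begin{Lemma}\label{window}
Let $\lambda,\mu$ be two configurations of $R$ points in $[x-w,x+w]$, where $w\le c|x|$ and $nw^2\le cRx^2$ for a small absolute constant $c$. Suppose that
\[
\Big|\sum_i\Big(\frac{\mu_i-x}w\Big)^l-\sum_i\Big(\frac{\lambda_i-x}w\Big)^l\Big|\le\eta\,2^l\qquad\text{for all }l\ge1.
\]
Then $d_H\big(\sum_i\lambda_ig_ig_i^T,\ \sum_i\mu_ig_ig_i^T\big)\le C\eta\sqrt{nw^2/(Rx^2)}$.
\end{Lemma}

\begin{proof}
Let $\nu_i(u)=x+wt_i(u)$, with the path of Lemma \ref{vander}, and let $\W=\sum\nu_ig_ig_i^T$. Up to sign, this is a function of a Gaussian matrix with column variances $|\nu_i(u)|$. Its score with respect to $u$ is therefore $\E[Y_0\mid\W]$, where $Y_0=\frac12\sum_i(\dot\nu_i/\nu_i)\tr\xi_i$. The Hellinger distance is at most the integral over $u$ of the $L^2$ norm of the score. By \eqref{rep}, $Y_0$ represents $\frac12\tr f(T^{-1})$, where $f(\zeta)=\sum_i\dot\nu_i/(\zeta-\nu_i)$. We look for another variable that represents this function and has small variance.

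Put $\ell(q)=\sum_i\dot t_iq(t_i)$. We first show that
\begin{equation}\label{ell}
|\ell(q)|\le2\eta\,5^{l-1}\quad\text{if $q$ is monic of degree $l-1$, with all its zeros in }[-1,1].
\end{equation}
We may replace $q$ by its Newton interpolation polynomial $\sum_jq[y_1,\dots,y_{j+1}]\prod_{i\le j}(t-y_i)$ at the interior values $y_i$. The divided differences are bounded by $\sup_{[-1,1]}|q^{(j)}|/j!\le\binom{l-1}j2^{l-1-j}$. Since $j+1$ does not exceed the number of interior values, Lemma \ref{vander} and the hypothesis give $|\ell(\prod_{i\le j}(t-y_i))|\le2\eta3^j$. Summing over $j$ proves \eqref{ell}.

For any ordering $i_1,\dots,i_R$ of the indices, Newton interpolation of $y\mapsto1/(\zeta-y)$ at all the points $\nu_i$ gives the exact identity
\[
f(\zeta)=\sum_{l=1}^R\frac{w^l\,\ell(q_{i_1\dots i_{l-1}})}{(\zeta-\nu_{i_1})\cdots(\zeta-\nu_{i_l})},\qquad q_{i_1\dots i_{l-1}}(t)=\prod_{j<l}(t-t_{i_j}).
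\]
Average over all orderings and use \eqref{rep}. We see that $\frac12\tr f(T^{-1})$ is also represented by
\[
Y=\frac12\sum_{l=1}^R\frac{w^l}{(R)_l}\sum_{i_1,\dots,i_l\text{ distinct}}\frac{\ell(q_{i_1\dots i_{l-1}})}{\nu_{i_1}\cdots\nu_{i_l}}\tr(\xi_{i_1}\cdots\xi_{i_l}).
\]
Hence the score equals $\E[Y\mid\W]$.

Traces with different index sets are orthogonal. For two orderings of the same $l$ indices, we use $\E[\xi_{ab}\xi_{cd}]=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$. The expected product of the two traces is a sum of $2^l$ terms $n^{\#\text{loops}}$, where the loops are formed by two perfect matchings of the $2l$ matrix indices. Fix the first ordering, and hence the first matching. As the second ordering and the term vary, each second matching occurs at most $2l$ times. The sum of $n^{\#\text{loops}}$ over all second matchings is $\E|g_1|^{2l}=n(n+2)\cdots(n+2l-2)$, by Wick's formula. With \eqref{ell} and $(R)_l\ge(R/\mathrm e)^l$, we get
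\[
\E Y^2\le\eta^2\sum_{l=1}^Rl\,n(n+2l)^{l-1}\Big(\frac{Cw^2}{Rx^2}\Big)^l\le C\eta^2\frac{nw^2}{Rx^2},
\]
because $(n+2R)w^2/(Rx^2)$ is small.
\end{proof}

The window around $0$ needs a different argument, since its eigenvalues may be arbitrarily small and infinitely many. We start from an integration by parts.

\begin{Lemma}\label{score}
Let $J$ be a finite set of indices with $u=\sum_{i\in J}\min(\lambda_i^2,1)\ge10n$. There is a symmetric random matrix $A$, depending only on $(g_i)_{i\in J}$, that represents $T$ and has size $C/u$.
\end{Lemma}

\begin{proof}
Discard the zero eigenvalues. Let $X$ be the matrix with columns $g_i$, $i\in J$. Put $a_i=\min(\lambda_i^2,1)$, $D=\operatorname{diag}(a_i)$, $D'=\operatorname{diag}(a_i/\lambda_i)$ and $S=XDX^T$. For a symmetric matrix $E$, consider the vector field $v(X)=ES^{-1}XD'$. The derivative of $\W$ along $v$ is $2E$. Define $A$ by $\tr(AE)=\delta(v)$, where $\delta$ is the Gaussian divergence. By the duality formula, $A$ represents $T$. Moreover $\E\,\delta(v)^2\le\E\|v\|_{\HS}^2+\E\|\nabla v\|_{\HS}^2$; see \cite[Section 1.3]{Nua}.

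Since $D^2\le D$ and $D'^2\le D$, the matrices $S^{-1/2}XD$ and $S^{-1/2}XD'$ are contractions of rank at most $n$. Thus $\|v\|_{\HS}^2\le\|E\|_{\HS}^2\|S^{-1}\|$. The derivative of $v$ in a direction $Y$ is
\[
ES^{-1}YD'-ES^{-1}(YDX^T+XDY^T)S^{-1}XD'.
\]
The maps $Y\mapsto BYB'$ and $Y\mapsto BY^TB'$ have Hilbert-Schmidt norm $\|B\|_{\HS}\|B'\|_{\HS}$. Hence $\|\nabla v\|_{\HS}\le\|E\|_{\HS}\|S^{-1}\|(\sqrt u+2\sqrt n)$.

It remains to show that $\E\|S^{-1}\|^2\le C/u^2$. Let $u'=\lfloor u\rfloor$. The vector $(a_i)$ dominates a convex combination of indicators of sets of cardinality $u'$, and $S\mapsto\|S^{-1}\|^2$ is convex and decreasing. So it is enough to treat a standard Wishart matrix with $u'$ degrees of freedom. For $n=1$ the bound is explicit. For $n\ge2$ it follows from
\[
\mathbb P\Big(\|S^{-1}\|^{1/2}\ge\frac{\mathrm e\sqrt{u'}}{u'-n+1}\,t\Big)\le t^{-(u'-n+1)},\qquad t\geq1,
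\]
which is \cite[Proposition A.3]{HMT}.
\end{proof}

\begin{Lemma}\label{center}
Let $\theta=(\gamma,\sigma,\lambda)$ and $\tilde\theta=(\tilde\gamma,\tilde\sigma,\mu)$ have the same eigenvalues outside $[-1,1]$. Write $\Lambda_{\tilde\theta}-\Lambda_\theta=\sum_{l\ge1}\delta_l/(l\zeta^l)$ for $|\zeta|>1$. Suppose that
\[
\sigma^2+\sum_i\min(\lambda_i^2,1)\asymp r,\qquad|\delta_l|\le CL\,2^l\quad\text{for }l\le k.
\]
Then $\dtv(\W_n(\theta),\W_n(\tilde\theta))\le CL^2\sqrt{n/r}$.
\end{Lemma}

\begin{proof}
We may assume that $L^2\sqrt{n/r}$ is small. By approximation and lower semicontinuity, we may also assume that $\sigma=\tilde\sigma=0$, and that both parameters have the same finite number $d$ of eigenvalues in $[-1,1]$, zeros included. No bound below depends on $d$.

\emph{Step 1: A path with bounded moment errors.}
Let $H_0,H_1$ be the counting functions of the eigenvalues in $[-1,1]$. At the times $t\in\{0,1/d,\dots,1\}$, let $\nu(t)$ be the ordered configuration with counting function $\lfloor(1-t)H_0+tH_1\rfloor$. Interpolate linearly between these times. Each $\nu_i(t)$ is monotone, and at all times the counting function is within $2$ of $(1-t)H_0+tH_1$. Keep the other eigenvalues fixed, and interpolate $\gamma$ linearly. This defines a path $\theta(t)$.

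Write $\Lambda_{\tilde\theta}-\Lambda_{\theta(t)}=\sum_lE_l(t)\zeta^{-l}$. Then $E_l(t)=(1-t)\delta_l/l+O(1)$, and $E_1(t)=(1-t)\delta_1$. Taking $l=2$ shows that the sum of $\min(x^2,1)$ over the eigenvalues $x$ of $\theta(t)$ remains of order $r$. By monotonicity,
\begin{equation}\label{length}
\int_0^1\sum_i|\nu_i\dot\nu_i|\,dt\le Cr,\qquad\text{and so}\qquad\int_0^1|\dot E_l|\,dt\le Cr\quad\text{for all }l\le k.
\end{equation}

\emph{Step 2: Products of traces.}
Fix $t$ and an index $i$. Split the other eigenvalues of $\theta(t)$ into $(k+1)^2$ groups, on each of which the sum of $\min(x^2,1)$ is at least $cr/L^2\ge10n$. Lemma \ref{score} gives $(k+1)^2$ independent matrices of size $CL^2/r$ that represent $T$. Put $\beta=CL\sqrt{n/r}$. By \eqref{trace}, if $l_1+\dots+l_q\le(k+1)^2$, then
\begin{equation}\label{prod}
\Big\|\prod_{j=1}^q\tr T^{l_j}\Big\|_{\theta(t)}\le\beta^{l_1+\dots+l_q}.
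\end{equation}
Suppose that one factor $\tr T^l$ is replaced by $\tr(T^l(I-\nu_iT)^{-1})$. Inserting $g_ig_i^T$ in the corresponding trace shows that \eqref{prod} still holds, with an extra factor $Cn$.

\emph{Step 3: An almost conserved signed measure.}
Let $Y_t=\frac12\sum_{l\le k}E_l(t)\tr T^l$, and define
\[
\Psi_t=\widehat P_{\theta(t)}\sum_{q=0}^k\frac{Y_t^q}{q!}.
\]
Then $\Psi_1=\widehat P_{\tilde\theta}$. We have $\sum_{l\le k}|E_l(t)|\beta^l\le CL\beta\le1/2$. By \eqref{prod}, $\Psi_0-\widehat P_\theta$ is therefore the transform of a signed measure of norm at most $CL\beta$.

Expanding $(I-\nu_iT)^{-1}$ to order $k$ gives $\partial_t\log\widehat P_{\theta(t)}=-\dot Y_t+\varphi_t$, where
\[
\varphi_t=\frac12\sum_i\dot\nu_i\nu_i^k\tr\big(T^{k+1}(I-\nu_iT)^{-1}\big).
\]
Consequently,
\[
\partial_t\Psi_t=\widehat P_{\theta(t)}\Big(-\dot Y_t\,\frac{Y_t^k}{k!}+\varphi_t\sum_{q=0}^k\frac{Y_t^q}{q!}\Big).
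\]
By Step 2 and \eqref{length}, $\Psi_1-\Psi_0$ is the transform of a signed measure of norm at most $Cnr2^{-k}\le Cm^{-4}$. Hence $\dtv\le CL\beta+Cm^{-4}\le CL^2\sqrt{n/r}$.
\end{proof}

\end{document}
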